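\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Unbounded anticyclotomic $\lambda$-invariants]{Unbounded anticyclotomic $\lambda$-invariants of imaginary quadratic fields for a fixed odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a fixed odd prime and let $\K$ run through the imaginary quadratic fields. We prove that the Iwasawa $\lambda$-invariants of the $\Z_p$-extensions of these fields are unbounded. More precisely, the anticyclotomic $\lambda$-invariant exceeds a constant multiple of $\log|D|/\log\log|D|$ for infinitely many discriminants $D$. We also prove that the unramified Iwasawa module of the $\Z_p^2$-extension of $\K$ has unbounded $\Z_p$-rank, whether $p$ is required to be split, inert or ramified in $\K$.
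\end{abstract}
\maketitle
\noindent key words: Iwasawa invariants, anticyclotomic $\Z_p$-extensions, class groups.

\section{Introduction}
Let $p$ be an odd prime and let $\K$ be an imaginary quadratic field of discriminant $D$. The compositum $\widetilde{\K}$ of all $\Z_p$-extensions of $\K$ has Galois group $\Z_p^2$ over $\K$. It contains the anticyclotomic $\Z_p$-extension $\K^-_{\infty}$, on whose Galois group complex conjugation acts by $-1$. We write $\K_n^-$ for its layer of degree $p^n$ over $\K$.

For a $\Z_p$-extension $\K_{\infty}/\K$ let $X(\K_{\infty})$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $\K_{\infty}$. Define $X(\widetilde{\K})$ in the same way. The group $X(\K_{\infty})$ is a finitely generated torsion module over $\Z_p[[T]]$, where $1+T$ is a topological generator of $\Gal(\K_{\infty}/\K)$. The degree of its characteristic polynomial is the invariant $\lambda(\K_{\infty})$. We consider the following question: if $p$ is fixed and $\K$ and $\K_\infty$ vary, can $\lambda(\K_{\infty})$ be arbitrarily large? Our main result answers it in the affirmative.

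\begin{theorem}\label{main}
For every $n\ge 1$ there are infinitely many imaginary quadratic fields $\K$ in which $p$ splits and for which $(1+T)^{p^n}-1$ divides the characteristic polynomial of $X(\K^-_{\infty})$. In particular, $\lambda(\K^-_{\infty})\ge p^n$ for these fields. Moreover, for every $\kappa<1/6$ there are infinitely many $\K$ with
\[\lambda(\K_{\infty}^-)\ge \kappa\,\frac{\log |D|}{\log\log|D|}.\]
\end{theorem}

Greenberg's generalized conjecture \cite{Gr} predicts that $X(\widetilde{\K})$ is pseudo-null. The next result shows that this module can nevertheless be as large as we like over $\Z_p$.

\begin{theorem}\label{main2}
Fix one of the three decomposition types split, inert and ramified. For every $n\ge 1$ there are infinitely many imaginary quadratic fields $\K$ in which $p$ has this type and for which $X(\widetilde{\K})$ has a quotient isomorphic to $\Z_p^{p^n-1}$.
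\end{theorem}

Both theorems will be reduced to the existence of fields of the following kind.

\begin{definition}
We call $\K$ \emph{$n$-split} if every prime of $\K$ above $p$ splits completely in $\K^-_n$.
\end{definition}

\begin{theorem}\label{existence}
For every $n\ge1$ and each of the three decomposition types there are infinitely many $n$-split fields $\K$ in which $p$ has this type.
\end{theorem}

For $p=2$ the formulas of Ferrero \cite{Fe} and Kida \cite{Ki} show that already the cyclotomic $\lambda$-invariants are unbounded. For odd $p$ the cyclotomic $\lambda$-invariant is at least the $p$-rank of the class group, but this rank is not known to be unbounded for any odd $p$. Yamamoto \cite{Ya} obtained $p$-rank at least $2$ for every $p$, and Sands \cite{Sa} constructed infinitely many fields in which $p$ splits and the cyclotomic $\lambda$-invariant is at least $2$. To our knowledge no family of imaginary quadratic fields with unbounded $\lambda$-invariants was known for any odd prime.

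The known results on non-cyclotomic extensions mostly give conditions under which the modules are small. If $p$ does not divide the class number, Minardi \cite{Mi} proved that $X(\widetilde{\K})$ is pseudo-null. If in addition $p$ splits, Ozaki \cite{Oz} proved that $\lambda(\K_\infty)=1$ for all but finitely many $\K_{\infty}$. The initial layers of $\K_\infty^-$ and their relation to the Hilbert class field were studied by Carroll and Kisilevsky \cite{CK} and by Brink \cite{Br}. Hubbard and Washington \cite{HW} investigated the Iwasawa invariants of $\K_\infty^-$ and computed examples.

Our proof has three steps. In section 2 we give a criterion for $\K_n^-/\K$ to be unramified, using the logarithm of ideals as in Gras' book \cite{Gras}. In section 3 we construct $n$-split fields. For non-split $p$ Nagell's discriminants \cite{Na} suffice. For split $p$ we use the ternary quadratic form behind the constructions of Yamamoto \cite{Ya} and Craig \cite{Cr}. They evaluate it at perfect powers to obtain two independent ideal classes. We insert a single factor $p$ into one of the variables, and this has two effects. One of the two classes becomes an element of order $p^n$ in the unramified part of $\Gal(\K_\infty^-/\K)$. The other becomes a $p^n$-th root of the class of a prime above $p$. In section 4 we deduce the theorems from the classical observation that the $\Z_p$-extensions of a field in which $p$ splits completely are unramified over any one of them that is ramified at all primes above $p$ (see \cite{Gr}).

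Two limitations should be stated. The zeros that we produce come from the splitting of $p$ in the tower. The method therefore does not apply to the cyclotomic $\Z_p$-extension, for which the question remains open. Further, we only obtain lower bounds, and we do not prove Greenberg's generalized conjecture for our fields.

\section{$p$-adic logarithms}
For the rest of the paper we put $N=p^n$ with $n\ge 1$. As $p$ is odd, we have $\mathcal{O}_{\K}\otimes\Z_p=\Z_p\oplus\Z_p\sqrt{D}$. Let $U$ be the unit group of this ring, and let $\log\colon U\to\K\otimes\Q_p$ be the $p$-adic logarithm. For $u\in U$ complex conjugation sends $\log(u/\overline{u})$ to its negative. Hence
\[\ell(u)=\frac{\log(u/\overline{u})}{\sqrt{D}}\]
defines a non-zero continuous homomorphism $\ell\colon U\to\Q_p$ with $\ell(\overline u)=-\ell(u)$. We set $e=1$ if $p\nmid D$ and $e=0$ if $p\mid D$.

\begin{lemma}\label{units}
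We have $\ell(U)\subset p^e\Z_p$.
\end{lemma}
\begin{proof}
If $p\nmid D$, then $\log U\subset p(\mathcal{O}_{\K}\otimes\Z_p)$ and the claim follows. Let $p\mid D$ and write $u=r+s\sqrt{D}$ with $r\in\Z_p^{\times}$ and $s\in\Z_p$. With $w=s\sqrt{D}/r$ we have $u/\overline{u}=(1+w)/(1-w)$, and therefore
\begin{equation}\label{series}
\ell(u)=\frac{2s}{r}\sum_{k\ge0}\frac{w^{2k}}{2k+1}.
\end{equation}
All terms lie in $\Z_p$, because $w^2\in p\Z_p$ and $\ord_p(2k+1)\le k$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\alpha\in\K^{\times}$ be coprime to $p$. Assume that $(\alpha)=\mathfrak{a}^N$ for some ideal $\mathfrak{a}$ and that $\ord_p\ell(\alpha)=e$. Then $\K_n^-/\K$ is unramified.
\end{proposition}
\begin{proof}
Let $\mathfrak{c}$ be a fractional ideal coprime to $p$. Choose $m\ge1$ such that $\mathfrak{c}^m=(\gamma)$ is principal and put $\ell(\mathfrak{c})=\ell(\gamma)/m$. This does not depend on the choices, since all units of $\K$ are roots of unity.

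Let $J$ be the idele group of $\K$ and let $J'$ be the open subgroup of ideles $\xi$ whose component $\xi_p$ above $p$ lies in $U$. Writing $(\xi)$ for the ideal of $\xi$, we define
\[\eta\colon J'\to\Q_p,\qquad \eta(\xi)=\ell((\xi))-\ell(\xi_p).\]
This continuous homomorphism vanishes on $J'\cap\K^{\times}$. By weak approximation $J=\K^{\times}J'$, so $\eta$ extends to $J/\K^{\times}$. It is trivial on the archimedean component and on the local units outside $p$, and $\eta(U)=\ell(U)$. Thus $\eta(J)/\ell(U)$ is a quotient of the class group, and $\eta(J)\cong\Z_p$. Since $\eta(\overline{\xi})=-\eta(\xi)$, the class field of $\ker\eta$ is $\K_{\infty}^-$. Its maximal unramified subextension has degree $[\eta(J):\ell(U)]$ over $\K$.

The group $\eta(J)$ contains $\ell(\mathfrak{a})=\ell(\alpha)/N$, which has valuation $e-n$. By Lemma \ref{units} the index $[\eta(J):\ell(U)]$ is at least $p^n$.
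\end{proof}

\section{Construction of the fields}
We will use the following fact repeatedly. If the trace and the norm of an element $\alpha\in\mathcal{O}_{\K}$ are coprime, then $\alpha$ and $\overline{\alpha}$ are coprime. Consequently, every prime ideal dividing $\alpha$ occurs in $(\alpha)$ with the same exponent as in $(\alpha\overline\alpha)$.

\subsection{The split case}
For positive integers $x,y,z$ we set
\[a=x^N,\qquad b=py^N,\qquad c=z^N\]
and
\begin{equation}\label{disc}
\begin{aligned}
d&=a^2+b^2+c^2-2ab-2bc-2ca\\
&=(a+c-b)^2-4ac=(b+c-a)^2-4bc.
\end{aligned}
\end{equation}

\begin{proposition}\label{split}
Assume that
\begin{itemize}
\item[i)] $p\nmid xyz(x-z)$;
\item[ii)] $\gcd(x,c-b)=\gcd(z,a-b)=\gcd(y,c-a)=1$;
\item[iii)] $d<0$.
\end{itemize}
Then $p$ splits in $\K=\Q(\sqrt{d})$, and $\K$ is $n$-split.
\end{proposition}
\begin{proof}
As $N$ is a power of $p$, we have $a\equiv x$ and $c\equiv z \pmod p$. By i) the integer $d\equiv(a-c)^2$ is a non-zero square modulo $p$. Hence $p$ splits in $\K$. By \eqref{disc} the elements
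\[\alpha=\frac{a+c-b+\sqrt{d}}{2},\qquad\beta=\frac{b+c-a+\sqrt{d}}{2}\]
are algebraic integers with norms $ac=(xz)^N$ and $bc=p(yz)^N$. Condition ii) shows that the trace of $\alpha$ is coprime to $xz$ and that the trace of $\beta$ is coprime to $yz$. The trace of $\beta$ is also coprime to $p$ by i). It follows that
\begin{equation}\label{relations}
(\alpha)=\mathfrak{a}^N,\qquad(\beta)=\p\,\mathfrak{b}^N
\end{equation}
for some ideals $\mathfrak{a},\mathfrak{b}$ coprime to $p$ and one of the two primes $\p$ above $p$.

Next we compute $\ell(\alpha)$. The minimal polynomial of $\alpha$ is congruent to $(t-a)(t-c)$ modulo $p$. So we can embed $\K$ into $\Q_p$ in such a way that $\alpha\equiv a\pmod p$. The equation satisfied by $\alpha$ can be written as
\[(\alpha-a)(\alpha-c)=-b\alpha.\]
Here $\alpha$ and $\alpha-c$ are $p$-adic units and $\ord_p b=1$. Thus $\ord_p(\alpha/a-1)=1$, and so $\ord_p\log(\alpha/a)=1$. From $\alpha\overline{\alpha}=ac$ we obtain
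\[\log(\alpha/\overline{\alpha})=2\log(\alpha/a)+N\log(x/z).\]
The last term lies in $p^{n+1}\Z_p\subset p^2\Z_p$. As $\sqrt D$ is a $p$-adic unit, $\ord_p\ell(\alpha)=1$.

By Proposition \ref{criterion} the extension $\K_n^-/\K$ is unramified. Its Galois group is therefore a quotient of the class group, and it is annihilated by $N$. The second relation in \eqref{relations} shows that the Artin symbol of $\p$ in this group is trivial. The same holds for $\overline{\p}$, because $\p\overline{\p}$ is principal.
\end{proof}

We give two ways of satisfying the hypotheses. The first is explicit, and the second produces small discriminants.

\begin{lemma}\label{explicit}
Let $M=2^Np^{N-1}-1$. Let $y$ be a sufficiently large odd multiple of $M$ that is coprime to $p$. Then $x=py-1$, $y$ and $z=py+1$ satisfy the conditions of Proposition \ref{split}.
\end{lemma}
\begin{proof}
Such integers $y$ exist, since $M$ is coprime to $2p$. Condition i) is clear. Using that $N$ is odd we find
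\begin{align*}
p^{N-1}(c-b)&\equiv M \pmod x,\\
p^{N-1}(a-b)&\equiv -M \pmod z,\\
c-a&\equiv 2\pmod y.
\end{align*}
As $M$ divides $y$, it is coprime to $xz$. As $y$ is odd, ii) follows. Finally, $d=(c-a)^2-2b(a+c)+b^2$ is a polynomial in $y$ of degree $2N$ with leading coefficient $p^2-4p^{N+1}<0$. This gives iii).
\end{proof}

For the second construction we need the prime number theorem in short intervals in the following form (see for example \cite{PPS}). Fix $\theta>3/5$ and a non-zero residue class modulo $p$. For $Y\to\infty$ and $Y^{\theta}\le H\le Y$, the number of primes of this class in $[Y,Y+H]$ is asymptotic to $H/((p-1)\log Y)$.

\begin{lemma}\label{small}
For all sufficiently large $n$ there are $x,y,z$ which satisfy the conditions of Proposition \ref{split} and for which $\log|d|\le 6N\log N+4$.
\end{lemma}
\begin{proof}
Put $Y=N^3$ and $Y'=p^{-1/N}Y$, so that $Y/2\le Y'\le Y$. The intervals
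\[I=[Y,Y(1+1/N)],\qquad I'=[Y',Y'(1+1/N)]\]
have length between $Y^{2/3}/2$ and $Y^{2/3}$. For large $n$ we can therefore choose primes $x\equiv 1$ and $z\equiv-1\pmod p$ in $I$, and $I'$ contains $\gg N^2/\log N$ primes $y$. All these triples satisfy i).

We count the primes $y\in I'$ that violate ii). The congruence $py^N\equiv c\pmod x$ has at most $N$ solutions modulo the prime $x$, and the length of $I'$ is less than $x$. So it excludes at most $N$ values of $y$. The same is true for $py^N\equiv a\pmod z$. Further, $0<|c-a|<3Y^N<(Y/2)^{2N}$, so at most $2N$ primes in $I'$ divide $c-a$. In total at most $4N$ primes are excluded, and for large $n$ some $y$ satisfies ii).

The three numbers $a,b,c$ lie in $[Y^N,3Y^N]$. Since $\sqrt3<2$, their square roots satisfy the strict triangle inequalities. Hence
\[-d=(\sqrt a+\sqrt b+\sqrt c)(\sqrt b+\sqrt c-\sqrt a)(\sqrt a+\sqrt c-\sqrt b)(\sqrt a+\sqrt b-\sqrt c)>0.\]
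By \eqref{disc} we now have $|d|\le 4ac\le 36N^{6N}$.
\end{proof}

\subsection{The inert and the ramified case}
Here one relation in the class group suffices.

\begin{proposition}\label{nonsplit}
There is an $n$-split field in which $p$ is inert, and there is one in which $p$ is ramified.
\end{proposition}
\begin{proof}
Let $t$ be a positive integer, to be specified below. Choose a positive integer $x\equiv 1\pmod{pt}$ so large that $d=t^2-4x^N$ is negative. Put $\K=\Q(\sqrt d)$ and $\alpha=(t+\sqrt d)/2$. The trace $t$ and the norm $x^N$ of $\alpha$ are coprime, so $(\alpha)$ is the $N$-th power of an ideal coprime to $p$. Note that $x^N\equiv1\pmod{p^2}$.

For the inert case we work in the unramified quadratic extension of $\Q_p$. Let $\zeta\ne\pm1$ be a $(p+1)$-st root of unity and let $\delta$ be a unit of trace zero in this field. Then $\varepsilon=\zeta\exp(p\delta)$ has norm $1$, and its residue does not lie in the prime field. Choose $t\equiv\varepsilon+\overline{\varepsilon}\pmod{p^2}$. The minimal polynomials of $\alpha$ and $\varepsilon$ are congruent modulo $p^2$ and irreducible modulo $p$. Thus $p$ is inert in $\K$, and by Hensel's lemma $\alpha\equiv\varepsilon\pmod{p^2}$ under a suitable embedding. We obtain $\log(\alpha/\overline\alpha)\equiv 2p\delta\pmod{p^2}$, so $\ord_p\ell(\alpha)=1$.

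For the ramified case choose $t$ with $t^2\equiv 4+p\pmod{p^2}$. Then $d\equiv p\pmod{p^2}$. Hence $p\mid D$, and $d=Df^2$ with $p\nmid f$. We apply \eqref{series} with $s/r=f/t$ and $w^2=d/t^2$. The terms with $k\ge 1$ are divisible by $p$, except when $p=3$ and $k=1$. In that case $w^2/3\equiv 1\pmod 3$. So the sum is congruent to $1$ modulo $p$ if $p\ge5$, and to $2$ if $p=3$. It follows that $\ord_p\ell(\alpha)=0$.

In both cases $\K_n^-/\K$ is unramified by Proposition \ref{criterion}. The unique prime above $p$ has order at most $2$ in the class group. As $N$ is odd, it splits completely in $\K_n^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By Propositions \ref{split} and \ref{nonsplit} and Lemma \ref{explicit}, there is an $m$-split field of the given type for every $m\ge n$. Such a field is also $n$-split. Its class number is divisible by $p^m$, because $\K_m^-/\K$ is unramified. Hence infinitely many different fields occur as $m$ grows.
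\end{proof}

\section{Unramified extensions and the main theorem}
Throughout this section $\K$ is $n$-split. We write $\F=\K_n^-$ and $\Delta=\Gal(\F/\K)$, and we let $\widetilde{\F}$ be the compositum of all $\Z_p$-extensions of $\F$. This field contains $\widetilde{\K}$ and is Galois over $\K$. The group $\Gal(\widetilde\F/\F)$ is a free $\Z_p$-module of finite rank, on which $\Delta$ acts by conjugation.

\subsection{The $\Z_p$-extensions of the $n$-th layer}

\begin{lemma}\label{rep}
The $\Q_p[\Delta]$-module $\Gal(\widetilde{\F}/\F)\otimes_{\Z_p}\Q_p$ has a direct summand isomorphic to $\Q_p[\Delta]\oplus\Q_p$.
\end{lemma}
\begin{proof}
By class field theory this module is the cokernel of the logarithm
\[\mathcal{O}_{\F}^{\times}\otimes_{\Z}\Q_p\longrightarrow\F\otimes_{\Q}\Q_p.\]
The target is isomorphic to $\Q_p[\Delta]^2$ by the normal basis theorem. The group $\Delta$ permutes the infinite places of $\F$ simply transitively. By Dirichlet's unit theorem the source is therefore isomorphic to $\Q_p[\Delta]/\Q_p$. The claim follows because $\Q_p[\Delta]$ is semisimple.
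\end{proof}

\begin{lemma}\label{unram}
The extension $\widetilde{\F}/\widetilde{\K}$ is unramified. If $p$ splits in $\K$ and $\K_{\infty}\supset\F$ is a $\Z_p$-extension of $\K$ ramified at both primes above $p$, then $\widetilde{\F}/\K_{\infty}$ is unramified.
\end{lemma}
\begin{proof}
Only primes above $p$ can ramify in $\widetilde{\F}/\F$. Let $w$ be such a prime, let $v$ be the prime of $\K$ below it, and let $I_w\subset\Gal(\widetilde{\F}/\F)$ be its inertia group. By assumption $\F_w=\K_v$. Hence $I_w$ is a torsion-free quotient of the unit group of $\K_v$, and so it is a free $\Z_p$-module of rank at most $[\K_v:\Q_p]$.

The image of $I_w$ in $\Gal(\widetilde{\K}/\K)$ is the inertia group of $v$. This group has rank exactly $[\K_v:\Q_p]$, since the reciprocity map $U\to\Gal(\widetilde{\K}/\K)$ has finite kernel. Thus $I_w$ meets $\Gal(\widetilde{\F}/\widetilde{\K})$ trivially, which is the first claim.

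In the situation of the second claim $I_w\cong\Z_p$. Its image in the torsion-free group $\Gal(\K_{\infty}/\F)$ is non-trivial. Therefore $I_w$ meets $\Gal(\widetilde{\F}/\K_{\infty})$ trivially.
\end{proof}

\subsection{Proving the main theorems}

\begin{proposition}\label{divides}
Assume that $p$ splits in $\K$. Let $\K_{\infty}\supset\F$ be a $\Z_p$-extension of $\K$ ramified at both primes above $p$. Then $(1+T)^N-1$ divides the characteristic polynomial of $X(\K_{\infty})$.
\end{proposition}
\begin{proof}
By Lemma \ref{unram} the group $\Gal(\widetilde{\F}/\K_{\infty})$ is a quotient of the $\Z_p[[T]]$-module $X(\K_{\infty})$, and $1+T$ acts on it as a generator of $\Delta$. It is the kernel of the projection from $\Gal(\widetilde{\F}/\F)$ to $\Gal(\K_{\infty}/\F)\cong\Z_p$, and $\Delta$ acts trivially on the latter group. By Lemma \ref{rep} the module $\Gal(\widetilde{\F}/\K_{\infty})\otimes_{\Z_p}\Q_p$ has a direct summand
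\[\Q_p[\Delta]\cong\Q_p[T]/((1+T)^N-1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Some prime above $p$ ramifies in $\K_{\infty}^-/\K$. As $\K_\infty^-$ is Galois over $\Q$, all of them do. So the first claim follows from Theorem \ref{existence} and Proposition \ref{divides}.

For the second claim take the fields given by Lemma \ref{small} and let $n\to\infty$. Their class numbers are divisible by $N$, so $|D|\to\infty$. We have $\lambda(\K_{\infty}^-)\ge N$ and $\log|D|\le\log|d|\le 6N\log N+4$. Since $s/\log s$ is increasing for $s\ge3$, we obtain
\[\frac{\log|D|}{\log\log|D|}\le\frac{6N\log N+4}{\log(6N\log N+4)}\le(6+o(1))\,\lambda(\K_{\infty}^-).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\K$ be one of the fields from Theorem \ref{existence}. By Lemma \ref{unram} the free $\Z_p$-module $\Gal(\widetilde{\F}/\widetilde{\K})$ is a quotient of $X(\widetilde{\K})$. The rank of $\Gal(\widetilde{\F}/\F)$ is at least $N+1$ by Lemma \ref{rep}, while $\Gal(\widetilde{\K}/\F)$ has rank $2$. Hence $\Gal(\widetilde{\F}/\widetilde{\K})$ has rank at least $N-1$.
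\end{proof}

\begin{remark}
If $p$ splits in $\K$, exactly two $\Z_p$-extensions of $\K$ are unramified at one of the primes above $p$. For the $n$-split fields used in Theorem \ref{main}, Proposition \ref{divides} therefore gives $\lambda(\K_\infty)\ge p^n$ for all but at most two of the uncountably many $\Z_p$-extensions $\K_\infty$ containing $\K_n^-$.
\end{remark}

\end{document}
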